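\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\feature}[1]{\medskip\noindent\emph{#1.}\ }

\title[A short proof of generic norm inflation for NLS]{A short proof that the
pathological set of scaling-supercritical nonlinear Schr\"odinger equations is generic}
\author{Claude}
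\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camps and Gassot proved that, for a dense set of data in a scaling-supercritical
Sobolev space, the solutions of the nonlinear Schr\"odinger equation issued from the
mollified data undergo norm inflation. We give a short and self-contained proof of
their theorem. It uses a single Gaussian bubble, a Gronwall estimate in the Wiener
algebra, Fatou's lemma and Baire's theorem. There is no superposition of bubbles and
no energy estimate. The proof also shows that the pathological set is a dense
$G_\delta$ set for every odd power and for both signs of the nonlinearity, with no
assumption of global existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\geq3$ be an odd integer and $\sigma\in\{-1,1\}$. We study the equation
\begin{equation}\label{eq:NLS}\tag{NLS}
i\partial_tu+\Delta u+\sigma|u|^{p-1}u=0\,,\quad (t,x)\in\R\times\R^3\,,
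\end{equation}
which is focusing for $\sigma=1$ and defocusing for $\sigma=-1$, with data in
$H^s(\R^3)$ and
\[
0<s<s_c:=\frac32-\frac{2}{p-1}\,.
\]
At this regularity, a natural way to look for a solution is to mollify the datum and
to pass to the limit. Camps and Gassot~\cite{CG} showed that this procedure fails on a
dense set of data, called the \emph{pathological set}. Our aim is to give a simpler
proof of their result, which is stated in a slightly stronger form in
Theorem~\ref{thm:main}. We begin with some background.

\topic{Norm inflation}
The problem is locally well-posed in $H^s$ for $s\geq s_c$~\cite{CW}. For $0<s<s_c$,
Christ, Colliander and Tao~\cite{CCT} found arbitrarily small data whose solutions
become arbitrarily large in $H^s$ in arbitrarily short time; see also~\cite{BGT}.
Their data are concentrated \emph{bubbles}, for which the Laplacian is negligible and
the equation is close to an ordinary differential equation. Norm inflation near an
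arbitrary datum was obtained by Xia~\cite{Xia} for wave equations, and by
Oh~\cite{Oh} for the cubic Schr\"odinger equation at negative regularity.

\topic{Mollified data and the pathological set}
Fix $\rho\in C_c^\infty(\R^3)$ with $\int\rho=1$, and set
$\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$. For $p=3$, $\frac14<s<\frac12$ and suitably
randomized $f$, the solutions with data $\rho_\eps*f$ almost surely converge on a short
time interval; see~\cite{BOP} and~\cite[Theorem~1.3]{CG}. Sun and Tzvetkov~\cite{ST}
discovered, for the wave equation, that such a behavior coexists with divergence on a
dense $G_\delta$ set. Following an idea of Lebeau~\cite{Lebeau}, they add up infinitely
many bubbles, which the finite speed of propagation keeps apart. For~\eqref{eq:NLS},
the proof in~\cite{CG} separates the bubbles by their scales. It requires estimates on
each mollified bubble, a linear correction for the larger ones, and a semiclassical
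$H^2$ energy estimate. Carles and Gassot~\cite{CaG} then obtained a loss of regularity
in the defocusing case, again with a superposition of bubbles, by means of modulated
energies. In~\cite{ST,CG,CaG}, the $G_\delta$ property is deduced from the explicit
construction, and only when smooth solutions are global.

\topic{Main result}
For $g\in H^2(\R^3)$, let $\Phi(t)g$, $0\leq t<T^*(g)$, be the maximal $H^2$ solution
of~\eqref{eq:NLS} with datum $g$. As in~\cite{CG}, we set
\[
\mathcal P:=\Big\{f\in H^s(\R^3)\ \Big|\
\limsup_{\eps,t\to0^+}\norm{\Phi(t)(\rho_\eps*f)}_{H^s}=\infty\Big\}\,,
\]
where only the times $t<T^*(\rho_\eps*f)$ enter the upper limit.

\begin{thm}[Genericity of the pathological set]\label{thm:main}
Let $p\geq3$ be an odd integer, $\sigma=\pm1$ and $0<s<s_c$. Then $\mathcal P$ is a
dense $G_\delta$ subset of $H^s(\R^3)$. For every $f\in\mathcal P$ there are
$\eps_n\to0$ and $t_n\to0$ such that the solution $u^{\eps_n}$ of~\eqref{eq:NLS} with
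datum $\rho_{\eps_n}*f$ exists in $C([0,t_n];H^2(\R^3))\subset C([0,t_n];H^s(\R^3))$, and
\begin{equation}\label{eq:inflation}
\lim_{n\to\infty}\norm{u^{\eps_n}(t_n)}_{H^s}=\infty\,.
\end{equation}
In particular, there is no $T>0$ such that $(u^\eps)$ converges in
$L^\infty([0,T];H^s(\R^3))$ as $\eps\to0$.
\end{thm}

This contains both assertions of~\cite[Theorem~1.4]{CG}, where the $G_\delta$ property
is proved for $\sigma=-1$ and $p\in\{3,5\}$. We now explain where the simplifications
come from, and which ideas are borrowed.

\feature{One bubble instead of infinitely many}
We use Baire's theorem to produce the dense set itself. It is then enough to exceed one
threshold $N$ at a time, which a single bubble does. The resulting datum is smooth and
$\eps$ is chosen last, so the mollifier never interacts with the bubble. Category
arguments for the growth of Sobolev norms go back at least to Hani~\cite{Hani};
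see~\cite{AS,KO} for recent ones. Sun and Tzvetkov attribute the $G_\delta$ observation
in~\cite{ST} to Burq and G\'erard.

\feature{The Wiener algebra instead of energy estimates}
We rescale to a small dispersion problem as in~\cite{CCT}. At the scale of the bubble,
a smooth background becomes large in $L^2$, and this is why corrections are needed
in~\cite{CG,CaG}. In the Wiener algebra, whose norm is invariant under dilations, the
background simply tends to zero. This algebra is a classical tool in geometric
optics~\cite{JMR,CDS}. Its insensitivity to concentration is exploited in~\cite{CL},
and it serves in~\cite{Oh,OW} to prove norm inflation at negative regularity.

\feature{Lower semicontinuity instead of error bounds}
We never estimate an error in $H^s$. Only a lower bound on the solution is needed, and
Fatou's lemma provides it. Since the rescaled time is fixed before the bubble
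concentrates, no logarithmic parameters have to be tuned, and the growth of the profile
need not be quantified. To our knowledge, this combination of standard tools has not
been applied to the problem before. Its price is that we obtain neither a formula for
the pathological data nor a rate in~\eqref{eq:inflation}, whereas the construction
of~\cite{CG} gives both.

\feature{Other settings}
The proof applies as it stands in the radial subspace of $H^s$, since our bubble is
radial. It applies on $\R^d$ for $0<s<\frac d2-\frac2{p-1}$, after replacing
$\frac32$, $H^2$, $H^4$ by $\frac d2$, $H^d$, $H^{d+2}$. One may also restrict $\eps$ to
any prescribed sequence tending to zero.

\topic{Outline of the paper}
Part~\ref{sec:prelim} sets up the Wiener algebra and the smooth Cauchy theory. In
part~\ref{sec:profile} we show that the dispersionless evolution of a Gaussian is
unbounded in $\dot H^s$. Part~\ref{sec:pert} contains the only perturbative estimate of
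the paper, and deduces norm inflation near any smooth datum. Theorem~\ref{thm:main} is
proved in part~\ref{sec:patho}. None of the results quoted above is used.

\section{Generic norm inflation for mollified data}

\subsection{Preliminaries}\label{sec:prelim}

We normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\widehat f(\xi)\dd\xi$,
so that $\widehat{fg}=\widehat f*\widehat g$, and we set
\[
\norm{f}_W:=\norm{\widehat f}_{L^1}\,,\quad
\norm{f}_{H^m}:=\norm{\jb\xi^m\widehat f}_{L^2}\,,\quad
\norm{f}_{\dot H^s}:=\norm{|\xi|^s\widehat f}_{L^2}\,.
\]
Complex conjugation and the operators $e^{it\Delta}$ preserve these norms. By
Cauchy--Schwarz, $\norm f_W\lesssim\norm f_{H^2}$. For $\lambda>0$, a change of
variables gives
\begin{equation}\label{eq:dilation}
\norm{f(\lambda\,\cdot)}_W=\norm f_W\,,\qquad
\norm{f(\lambda\,\cdot)}_{\dot H^s}=\lambda^{s-\frac32}\norm f_{\dot H^s}\,.
\end{equation}
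Young's inequality and the bound $\jb{\xi+\eta}^m\leq2^m(\jb\xi^m+\jb\eta^m)$ yield
\[
\norm{fg}_W\leq\norm f_W\norm g_W\,,\qquad
\norm{fg}_{H^m}\leq2^m\big(\norm f_W\norm g_{H^m}+\norm f_{H^m}\norm g_W\big)\,.
\]
In particular, $H^m$ is an algebra for $m\geq2$. Since $p$ is odd,
$F(u):=\sigma|u|^{p-1}u$ is a monomial of degree $p$ in $(u,\bar u)$. Hence, whenever
$\norm u_W,\norm v_W\leq R$,
\begin{equation}\label{eq:F}
\norm{F(u)-F(v)}_W\leq pR^{p-1}\norm{u-v}_W\,,\qquad
\norm{F(u)}_{H^m}\leq C_{m,p}R^{p-1}\norm u_{H^m}\,.
\end{equation}

We shall let the strength $h\in\R$ of the dispersion vary, and consider
\begin{equation}\label{eq:NLSh}\tag{NLS$_h$}
i\partial_tu+h\Delta u+F(u)=0\,,\quad u(0)=f\,.
\end{equation}

\begin{lem}[Continuation criterion]\label{lem:cauchy}
Let $h\in\R$, $m\geq2$ and $f\in H^m$. Then~\eqref{eq:NLSh} has a unique maximal
solution $u\in C([0,T^*);H^m)$. If $T^*<\infty$, then $\norm{u(t)}_W$ is unbounded on
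$[0,T^*)$.
\end{lem}

\begin{proof}
The map $F$ is Lipschitz on bounded subsets of the algebra $H^m$. The contraction
principle, applied to Duhamel's formula
\[
u(t)=e^{ith\Delta}f+i\int_0^te^{i(t-\tau)h\Delta}F(u(\tau))\dd\tau\,,
\]
gives a unique local solution, for a time that depends only on $\norm f_{H^m}$. Thus
$\norm{u(t)}_{H^m}$ is unbounded if $T^*<\infty$. But if $\norm{u(t)}_W\leq R$ on
$[0,T^*)$, then~\eqref{eq:F} and Gronwall's lemma give
$\norm{u(t)}_{H^m}\leq\norm f_{H^m}\exp(C_{m,p}R^{p-1}t)$.
\end{proof}

The criterion does not involve $m$, so this solution coincides with the maximal $H^2$
solution and has the same lifespan. We denote it by $\Phi_h(t)f$ and its lifespan by
$T_h^*(f)$. Thus $\Phi=\Phi_1$ and $T^*=T_1^*$.

\subsection{Unstable profile}\label{sec:profile}

Let $\varphi(x):=e^{-|x|^2}$. For $h=0$, the solution with datum $\varphi$ is global
and explicit:
\[
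v(t):=\Phi_0(t)\varphi=\varphi\,e^{i\sigma t\varphi^{p-1}}\,.
\]
Indeed, this function solves $i\partial_tv+F(v)=0$, and its power series in $t$
converges in the algebra $H^4$ for all $t$.

\begin{lem}[Unboundedness of the profile]\label{lem:profile}
For every $s>0$, we have $\norm{v(t)}_{\dot H^s}\to\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
Fix $\xi\in\R^3$. In the integral that defines $\widehat v(t,\xi)$, pass to polar
coordinates and replace the radius $r\in(0,\infty)$ by the variable
$y=e^{-(p-1)r^2}\in(0,1)$. This gives
\[
\widehat v(t,\xi)=\int_0^1e^{i\sigma ty}\,b_\xi(y)\dd y\,,
\]
where $b_\xi\in L^1(0,1)$ does not depend on $t$. By the Riemann--Lebesgue lemma,
$\widehat v(t,\xi)\to0$ as $t\to\infty$. Since $|v(t)|=\varphi$, we also have
$|\widehat v(t,\xi)|\leq\norm\varphi_{L^1}$ and
$\norm{\widehat v(t)}_{L^2}=\norm{\widehat\varphi}_{L^2}$. For any $K>0$, dominated
convergence therefore gives
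\[
\norm{v(t)}_{\dot H^s}^2\geq
K^{2s}\Big(\norm{\widehat\varphi}_{L^2}^2-\int_{|\xi|\leq K}|\widehat v(t,\xi)|^2\dd\xi\Big)
\xrightarrow[t\to\infty]{}K^{2s}\norm{\widehat\varphi}_{L^2}^2\,.
\]
As $K$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Perturbative analysis}\label{sec:pert}

The next statement will be used three times: to remove the dispersion, to insert the
mollifier, and to prove that the sets in the Baire argument are open.

\begin{prop}[Lower semicontinuity]\label{prop:lsc}
Let $h_n\to h$ in $\R$, and let $f_n,f\in H^4$ satisfy $\norm{f_n-f}_W\to0$. If
$0<T<T_h^*(f)$, then $T<T_{h_n}^*(f_n)$ for all large $n$, and
\[
\liminf_{n\to\infty}\norm{\Phi_{h_n}(T)f_n}_{X}\geq\norm{\Phi_h(T)f}_{X}
\quad\text{for } X=H^s\text{ and } X=\dot H^s\,.
\]
\end{prop}

\begin{proof}
Write $u(t)=\Phi_h(t)f$, $u_n(t)=\Phi_{h_n}(t)f_n$ and
$I_n=[0,T]\cap[0,T_{h_n}^*(f_n))$. On $I_n$, the difference $w_n=u_n-u$ solves
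\[
i\partial_tw_n+h_n\Delta w_n=F(u)-F(u_n)+(h-h_n)\Delta u\,.
\]
Since $u\in C([0,T];H^4)$, both $u$ and $\Delta u$ are bounded in $W$ on $[0,T]$. Set
\[
R:=1+\sup_{[0,T]}\norm u_W\,,\quad L:=pR^{p-1}\,,\quad
\eta_n:=\norm{f_n-f}_W+T|h_n-h|\sup_{[0,T]}\norm{\Delta u}_W\,.
\]
Then $\eta_n\to0$, and we take $n$ so large that $\eta_ne^{LT}<1$. As long as
$\norm{w_n}_W\leq1$, Duhamel's formula and~\eqref{eq:F} give
\[
\norm{w_n(t)}_W\leq\eta_n+L\int_0^t\norm{w_n(\tau)}_W\dd\tau\,,
\quad\text{hence}\quad \norm{w_n(t)}_W\leq\eta_ne^{LT}<1
\]
by Gronwall's lemma. As $\norm{w_n(0)}_W<1$, this bound holds on all of $I_n$ by
continuity. Thus $\norm{u_n}_W\leq R$ on $I_n$, and Lemma~\ref{lem:cauchy} forces
$T_{h_n}^*(f_n)>T$.

The same bound shows that $\widehat{u_n}(T)\to\widehat u(T)$ in $L^1$. Choose a
subsequence that realizes the lower limit, and a further one along which this
convergence holds almost everywhere. Fatou's lemma concludes the proof.
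\end{proof}

\begin{cor}[Norm inflation near a smooth datum]\label{cor:inflation}
Let $0<s<s_c$, $g\in\mathcal S(\R^3)$, $\delta>0$ and $N\geq1$. There are
$f\in\mathcal S(\R^3)$ and $0<t<\min(1/N,T^*(f))$ such that
\[
\norm{f-g}_{H^s}\leq\delta\norm\varphi_{H^s}\,,\qquad\norm{\Phi(t)f}_{H^s}>N\,.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:profile}, we can fix $T>0$ such that
$\delta\norm{v(T)}_{\dot H^s}>N$. For $n\geq1$, set
\[
A_n:=\delta n^{\frac32-s}\,,\qquad f_n(x):=g(x)+A_n\varphi(nx)\,,\qquad
h_n:=n^2A_n^{1-p}=\delta^{1-p}n^{-(p-1)(s_c-s)}\,.
\]
Since $\jb{n\xi}\leq n\jb\xi$, we have $\norm{f_n-g}_{H^s}\leq\delta\norm\varphi_{H^s}$.
Since $s<s_c<\frac32$, we have $h_n\to0$ and $A_n\to\infty$. The change of unknown
\begin{equation}\label{eq:scaling}
u_n(t,x)=A_nU_n(A_n^{p-1}t,nx)
\end{equation}
turns~\eqref{eq:NLS} with datum $f_n$ into
\[
i\partial_tU_n+h_n\Delta U_n+F(U_n)=0\,,\qquad U_n(0)=\varphi+A_n^{-1}g(\cdot/n)\,.
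\]
By~\eqref{eq:dilation}, $\norm{U_n(0)-\varphi}_W=A_n^{-1}\norm g_W\to0$. We may thus
apply Proposition~\ref{prop:lsc} with $h=0$. For large $n$, it shows that $U_n$ exists
on $[0,T]$ and that $\delta\norm{U_n(T)}_{\dot H^s}>N$. Consequently, $u_n$ exists up to
the time $t_n:=TA_n^{1-p}$, and~\eqref{eq:scaling} and~\eqref{eq:dilation} give
\[
\norm{u_n(t_n)}_{H^s}\geq\norm{u_n(t_n)}_{\dot H^s}
=A_nn^{s-\frac32}\norm{U_n(T)}_{\dot H^s}=\delta\norm{U_n(T)}_{\dot H^s}>N\,.
\]
As $t_n\to0$, the pair $(f,t)=(f_n,t_n)$ has the required properties for $n$ large.
\end{proof}

\subsection{Pathological set}\label{sec:patho}

We have $\widehat{\rho_\eps*f}(\xi)=\chi(\eps\xi)\widehat f(\xi)$, where $\chi$ is a
Schwartz function with $\chi(0)=1$. Hence, for fixed $\eps$, the map
$f\mapsto\rho_\eps*f$ is continuous from $H^s$ to $H^4$. Moreover, for
$f\in\mathcal S(\R^3)$, dominated convergence gives $\norm{\rho_\eps*f-f}_W\to0$ as
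$\eps\to0$. We need nothing else about the mollifier.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each integer $N\geq1$, let $\mathcal O_N$ be the set of $f\in H^s$ for which there
exist $\eps,t\in(0,1/N)$ with
\begin{equation}\label{eq:ON}
t<T^*(\rho_\eps*f)\quad\text{and}\quad\norm{\Phi(t)(\rho_\eps*f)}_{H^s}>N\,.
\end{equation}
By the definition of the upper limit, $\mathcal P=\bigcap_{N\geq1}\mathcal O_N$.

\smallskip
\emph{The set $\mathcal O_N$ is open.} Let $f,\eps,t$ satisfy~\eqref{eq:ON}, and let
$f_n\to f$ in $H^s$. Then $\rho_\eps*f_n\to\rho_\eps*f$ in $H^4$, hence in $W$. By
Proposition~\ref{prop:lsc} with $h_n=h=1$, the functions $f_n$ satisfy~\eqref{eq:ON}
for large $n$, with the same $\eps$ and $t$.

\smallskip
\emph{The set $\mathcal O_N$ is dense.} Let $g\in\mathcal S(\R^3)$ and $\delta>0$, and
let $f,t$ be given by Corollary~\ref{cor:inflation}. Since $\rho_{1/n}*f\to f$ in $W$,
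Proposition~\ref{prop:lsc} with $h_n=h=1$ shows that~\eqref{eq:ON} holds with
$\eps=1/n$ for large $n$. Thus $f\in\mathcal O_N$, and
$\norm{f-g}_{H^s}\leq\delta\norm\varphi_{H^s}$. Density follows because $\delta$ is
arbitrary and $\mathcal S(\R^3)$ is dense in $H^s$.

\smallskip
By Baire's theorem, $\mathcal P$ is a dense $G_\delta$ subset of $H^s(\R^3)$. Finally,
for $f\in\mathcal P$, choose $\eps_N,t_N\in(0,1/N)$ as in~\eqref{eq:ON} for each $N$.
Then $u^{\eps_N}$ exists in $C([0,t_N];H^2)$ and $\norm{u^{\eps_N}(t_N)}_{H^s}>N$, which
proves~\eqref{eq:inflation}.
\end{proof}

\end{document}
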